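# Optimal Gaussian approximation and confidence surfaces for locally stationary functional time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Wu approximate the maximal deviation of a kernel estimator of the mean surface of a locally stationary functional time series by a Gaussian maximum. Apart from the smoothing bias, their error bound is at best $N^{-1/8}$, where $N=nb$ is the effective sample size. We prove the bound $N^{-1/2}\log^5 n$ under weaker assumptions and show that the exponent $1/2$ is optimal. We also construct a confidence surface whose coverage error is of order $N^{-1/2}\log^{11/2}n$, again apart from the bias. The proofs rest on two high-dimensional central limit theorems for dependent data that allow singular covariance matrices. One is for rectangles, and the other is for the event that one maximum exceeds another.

## 1. Setting and results

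### 1.1 The model

As in Dette and Wu [DW], we observe
$$X_i(t)=\mu(i/n,t)+\varepsilon_i(t),\qquad \varepsilon_i(t)=G(i/n,t,\mathcal F_i),\qquad 1\le i\le n,\quad t\in[0,1].$$
Here $n\ge3$, the errors are centered, and $\mathcal F_i=(\dots,\eta_{i-1},\eta_i)$ with i.i.d. $\eta_i$. Let $\mathcal F_k^*$ be $\mathcal F_k$ with $\eta_0$ replaced by an independent copy. We assume that there are constants $C_0,\sigma_0,\gamma>0$ and $\chi\in(0,1)$ such that the following hold uniformly in all arguments.

- **(A1)** $E\exp(|G(u,t,\mathcal F_0)|/C_0)\le2$.
- **(A2)** $\|G(u,t,\mathcal F_k)-G(u,t,\mathcal F_k^*)\|_2\le C_0\chi^k$.
- **(A3)** $\|G(u,t,\mathcal F_0)-G(u',t,\mathcal F_0)\|_2\le C_0|u-u'|$.
- **(A4)** $\sigma^2(u,t):=\sum_{k\in\mathbb Z}\operatorname{Cov}(G(u,t,\mathcal F_0),G(u,t,\mathcal F_k))\ge\sigma_0^2$.
- **(A5)** The paths of $\varepsilon_i$ are continuous, and $E\sup_{|t-t'|\le\delta}|\varepsilon_i(t)-\varepsilon_i(t')|\le C_0\delta^\gamma$.
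- **(A6)** $\mu$ is continuous, and $\mu,\partial_u\mu,\partial_u^2\mu$ are bounded by $C_0$.

These conditions follow from those of [DW], whose exponential moment condition we read as two-sided, as it is used in their proof. They require paths that are differentiable in $t$, while (A5) also admits Brownian paths.

Let $K,K_l,K_r$ be Lipschitz functions on $\mathbb R$ with integral one and derivatives of bounded variation, supported in $[-1,1]$, $[0,1]$ and $[-1,0]$ respectively. The kernels of [DW] have these properties. Let $b\le1/4$ and $N=nb$. Let $K_u$ equal $K_l$, $K$ or $K_r$ according as $u$ lies in $[0,b)$, $[b,1-b]$ or $(1-b,1]$. Put
$$a_i(u)=\frac{\sqrt N\,K_u((i-nu)/N)}{\sum_jK_u((j-nu)/N)},\qquad \hat\mu(u,t)=N^{-1/2}\sum_ia_i(u)X_i(t).$$
The denominator is $N+O(1)$, and we take $N$ large enough that it exceeds $N/2$.

Let $\mathcal U$ be either $[b,1-b]$ or $[0,1]$. With suprema over $\mathcal U\times[0,1]$, define
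$$T=\sqrt N\sup|\hat\mu-\mu|,\qquad \mathfrak b=\sqrt N\sup|E\hat\mu-\mu|.$$
Under the smoothness and kernel order conditions of [DW], we have $\mathfrak b\le C\sqrt N(b^4+1/n)$ for $\mathcal U=[b,1-b]$. For $\mathcal U=[0,1]$, replace $b^4$ by $b^3$.

Let $Z(u,t)$ be the centered Gaussian field with the covariance of $\sqrt N\hat\mu(u,t)$.

### 1.2 Previous results

Theorem 1 of [DW] bounds the Kolmogorov distance $\mathfrak P_n$ between $T$ and a Gaussian maximum over the grid $\{(l/n,k/p)\}$. Building on Zhang and Cheng [ZC], the bound is at best $N^{-1/8}$, plus a bias term and a discretization term. Theorem 2 of [DW] shows that a multiplier bootstrap surface has the correct asymptotic level. Its proof gives an error bound no better than $N^{-1/9}$.

For dependent vectors, Chang, Chen and Wu [CCW] obtain the exponent $1/6$ under $m$-dependence and smaller exponents under physical dependence. Bong, Kuchibhotla and Rinaldo [BKR] reach $1/2$ under $m$-dependence, but they need nondegenerate covariance matrices. This fails here, because neighbouring grid points are almost perfectly correlated. The martingale bounds of Su and Sun [SS] require sparse correlations. They also contain the square root of the fluctuation of the quadratic variation, which is typically of order $N^{-1/4}$.

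For *independent* vectors with unrestricted covariance, the exponent $1/4$ of [CCKK22] was improved in 2026 to $1/3$ by Gao and Zhang [GZ]. It was then improved to $1/2$ by Lopes and Masini [LM] and by Chernozhukov, Chetverikov, Kato and Koike [CCKK26].

Combining the last result with the usual big and small blocks gives $\sqrt{L/N}+L^{-1/2}$ up to logarithms, where $L$ is the big block length. The resulting rate $N^{-1/4}$ is, to my knowledge, the best that existing methods give for our problem.

### 1.3 New results

Constants $c,C>0$ depend only on the kernels and the constants in the assumptions, and also on $B$ where it appears.

**Theorem 1.**

(a) Under (A1)–(A6),
$$\sup_x\big|P(T\le x)-P(\sup|Z|\le x)\big|\le C\Big(\frac{\log^5n}{\sqrt N}+\mathfrak b\sqrt{\log n}\Big).$$

(b) Under the assumptions of [DW, Theorem 1], the same bound holds for $\mathfrak P_n$ whenever $p\ge\sqrt N$.

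(c) Let $\mathcal U=[b,1-b]$, let $n$ be large, and let $N\ge\log^{10}n$. There is a model with $\mu=0$ for which the distance in (a) is at least $c(N\log n)^{-1/2}$. It satisfies (A1)–(A6), and the conditions of [DW] on the errors, with absolute constants.

Take $b\asymp n^{-1/5}$ in the setting of [DW]. The total error, including bias, is then $O(n^{-2/5}\log^5n)$. The bound of [DW] is no better than $n^{-4/37}$ for any bandwidth.

Next we give a confidence surface with the same accuracy up to logarithms. Fix integers $1\le k\le B$. Put $m=\lceil\sqrt N\rceil$ and
$$\psi_r(i)=\sqrt2\sin(2\pi ri/m),\qquad T_r=\sup_{u,t}\Big|\sum_ia_i(u)\psi_r(i)X_i(t)\Big|,\qquad r=1,\dots,B.$$
Let $T_{(k)}$ be the $k$th smallest of $T_1,\dots,T_B$.

**Theorem 2.** Under (A1)–(A6),
$$\Big|P\Big(|\hat\mu-\mu|\le \frac{T_{(k)}}{\sqrt N}\text{ on }\mathcal U\times[0,1]\Big)-\frac k{B+1}\Big|\le C\Big(\frac{\log^{11/2}n}{\sqrt N}+\mathfrak b\sqrt{\log n}\Big).$$
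If $b\to0$ and the right side tends to zero, then $T_{(k)}/q_n\to1$ in probability, where $q_n$ is the exact $k/(B+1)$ quantile of $T$.

For example, $\hat\mu\pm N^{-1/2}\max_{r\le19}T_r$ is a 95% surface. It needs no resampling and no estimate of the long-run variance. The construction adapts the orthogonal samples of Subba Rao [SR] and the rank principle of Monte Carlo tests.

Theorem 1 follows from a general result. Let $\xi_{ij}=g_{ij}(\mathcal F_i)$ be centered, for $i\le n$ and $j\le d$. No form of stationarity is assumed. Let $\theta_q(k)$ be the largest $L^q$ norm of the change in any $\xi_{ij}$ when $\eta_{i-k}$ is replaced by an independent copy, and put $\Theta_q(w)=\sum_{k\ge w}\theta_q(k)$. For $1\le N\le n$, consider
$$S_j=\sum_{i=1}^nc_{ij}\xi_{ij},\qquad |c_{ij}|\le C_0N^{-1/2},\qquad\sum_ic_{ij}^2\le C_0.\tag{1}$$
Write $\ell=\max\{4,\log(dn)\}$. Let $\rho(V,V')$ be the supremum of $|P(V\in R)-P(V'\in R)|$ over axis-parallel rectangles $R$.

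**Theorem 3.** Suppose that $\operatorname{Var}S_j\ge\sigma_0^2$ for all $j$, and let $Z\sim N(0,\operatorname{Cov}S)$.

(a) If $E\exp(|\xi_{ij}|/C_0)\le2$ and $\theta_2(k)\le C_0\chi^k$, then $\rho(S,Z)\le C\ell^5N^{-1/2}$.

(b) If $\Theta_q(w)\le C_0q^\nu(1+w)^{-\vartheta}$ for all $q\ge2$ and $w\ge0$, with $\nu\ge0$ and $\vartheta>0$, then $\rho(S,Z)\le C\ell^{\nu+7/2}N^{-\vartheta/(2\vartheta+1)}$.

The logarithmic powers have not been optimized. Optimality of the exponent is proved for Theorem 1, uniformly over the model class. We prove no lower bound for the coverage error.

## 2. Preliminaries

The *Gaussian analogue* of a centered random family is the centered Gaussian family with the same covariance. We use three facts.

**(F1) Independent sums** [CCKK26, Theorem 1]. Let $V\in\mathbb R^d$ be a sum of independent centered vectors bounded by $\delta$ in the maximum norm. Suppose that $V$ has unit coordinate variances, and let $Z$ be its Gaussian analogue. With $L=\log(ed)$,
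$$\rho(V,Z)\le C\delta L^{3/2}\big(1+\log_+(1/(\delta\sqrt L))\big)^{1/2}.$$
By rescaling coordinates, $\rho(V,Z)\le C\delta\ell^2$ whenever $\delta\ge1/n$ and all variances are at least $1/4$.

**(F2) Nazarov's inequality** [CCK17, Lemma A.1]. A Gaussian vector $Z\in\mathbb R^d$ with variances at least $c$ lies within maximum distance $s$ of the boundary of a given rectangle with probability at most $Cs\sqrt\ell$. Hence
$$\rho(V',Z)\le\rho(V,Z)+P(|V-V'|_\infty>s)+Cs\sqrt\ell.$$
The same perturbation bound holds for the Kolmogorov distance between a real random variable and $|Z|_\infty$.

**(F3) Coupling.** Suppose that $\max_j\|V_j-V'_j\|_2\le s$. By a union bound, the Gaussian analogue $(Z,Z')$ of $(V,V')$ satisfies $P(|Z-Z'|_\infty>2s\sqrt\ell)\le1/n$.

**Definition.** Let $\beta\ge1/n$, so that $e^{-\ell}\le\beta$. A *chain sum of size $\beta$* is a vector $W=\sum_{k=1}^nU_k$, where $U_k=f_k(\zeta_{k-1},\zeta_k)$ is centered, $|U_k|_\infty\le\beta$, and $(\zeta_k)_{k\in\mathbb Z}$ are independent. We put $U_k=0$ for other $k$. A centered vector $S$ is *$\beta$-approximable* if some chain sum $W$ of size $\beta$ satisfies
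$$\max_j\|S_j-W_j\|_2\le\beta,\qquad P(|S-W|_\infty>\beta)\le\beta.$$
This property is preserved when $\beta$ increases.

**Lemma 4.** Under the hypothesis in Theorem 3(a), the vector (1) is $\beta$-approximable with $\beta=C\ell^2N^{-1/2}$. Under the hypothesis in Theorem 3(b), this holds with $\beta=C\ell^{\nu+1/2}N^{-\vartheta/(2\vartheta+1)}$.

*Proof.* Suppress $j$ and put
$$e_{i,k}=E[\xi_i\mid\eta_{i-k},\dots,\eta_i]-E[\xi_i\mid\eta_{i-k+1},\dots,\eta_i].$$
Then $\xi_i=\sum_{k\ge0}e_{i,k}$ and $\|e_{i,k}\|_q\le\theta_q(k)$. For fixed $k$, the $e_{i,k}$ are martingale differences in reversed time. Rio's inequality [R] states that $\|\sum D_i\|_q^2\le(q-1)\sum\|D_i\|_q^2$ for martingale differences and $q\ge2$. For any set $\mathcal K$ of lags it gives
$$\Big\|\sum_ic_i\sum_{k\in\mathcal K}e_{i,k}\Big\|_q\le\sqrt q\,|c|_2\sum_{k\in\mathcal K}\theta_q(k).\tag{2}$$

For an integer $w\ge1$, put
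$$\tilde\xi_i=\sum_{k<w}e_{i,k},\qquad \tilde U_k=\sum_{(k-1)w<i\le kw}c_i\tilde\xi_i,\qquad \tilde S=\sum_k\tilde U_k.$$
Then $\tilde U_k$ is a function of $(\zeta_{k-1},\zeta_k)$, where $\zeta_k=(\eta_i)_{(k-1)w<i\le kw}$. We choose $w$ and $v\ge1/n$ so that
$$\|\tilde U_{kj}\|_\ell\le v,\qquad\|S_j-\tilde S_j\|_2\le v,\qquad P(|S-\tilde S|_\infty>e^2v)\le1/n.$$

In case (a), take $w=\lceil C\ell\rceil$, so that $\|S_j-\tilde S_j\|_2\le e^{-2\ell}$ by (2). Since $\|\tilde\xi_i\|_\ell\le C\ell$, the triangle and Chebyshev inequalities allow $v=C\ell^2N^{-1/2}$.

In case (b), take $w=\lceil N^{1/(2\vartheta+1)}\rceil$. Then (2) and Markov's inequality, both with $q=\ell$, allow $v=C\ell^{\nu+1/2}N^{-\vartheta/(2\vartheta+1)}$.

Finally, let $U_{kj}$ be $\tilde U_{kj}1\{|\tilde U_{kj}|\le e^{12}v\}$ minus its mean. Then
$$\|U_{kj}-\tilde U_{kj}\|_2^2\le v^2e^{-12(\ell-2)}\le v^2e^{-6\ell}.$$
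Thus $W=\sum_kU_k$ satisfies $\|W_j-\tilde S_j\|_2\le ve^{-2\ell}$ and $P(|W-\tilde S|_\infty>v)\le1/n$. Take $\beta=Cv$. ∎

## 3. Rectangles

The loss in the classical blocking argument comes from discarding the small blocks. Instead, we delete terms at random and rescale the others, which breaks the dependence and preserves the covariance exactly. Conditioning on separating innovations, used in the decomposition below, goes back to Berkes, Liu and Wu [BLW] and Jirak [J].

**Proposition 5.** If $S$ is $\beta$-approximable and $\operatorname{Var}S_j\ge\sigma_0^2$ for all $j$, then its Gaussian analogue $Z$ satisfies $\rho(S,Z)\le C\beta\ell^3$.

Together with Lemma 4, this proves Theorem 3.

*Proof.* We may assume that $\beta\ell^3$ is below a small constant. By (F2), (F3) and rescaling, it suffices to treat a chain sum $W$ of size $\beta$ with unit coordinate variances.

Consider a sum of 1-dependent variables with values in $[0,C\beta^2]$ and total mean at most one. Bernstein's inequality, applied to the even and odd terms separately, gives
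$$P(|\text{sum}-\text{mean}|>1/4)\le4e^{-c/\beta^2}\le1/(dn).\tag{3}$$

*Decomposition.* Put $A_k=E[W\mid\zeta_k]$. These vectors are independent, centered and bounded by $2\beta$. Bessel's inequality gives $\sum_k\operatorname{Var}A_{kj}\le1$.

Choose $r_s$ independently and uniformly from $\{5s,\dots,5s+3\}$. The sum $\sum_s\operatorname{Var}A_{r_s,j}$ has mean at most $1/4$ over this choice. By (3), some choice makes it at most $1/2$ for every $j$. Fix such a choice. Note that $2\le r_s-r_{s-1}\le8$.

Let $\mathcal G=\sigma(\zeta_{r_s}:s\in\mathbb Z)$. Each $U_k$ involves at most one $\zeta_{r_s}$, so $A:=E[W\mid\mathcal G]=\sum_sA_{r_s}$. Hence
$$W=A+\sum_sV_s,\qquad V_s=\sum_{r_{s-1}<k\le r_s}\big(U_k-E[U_k\mid\mathcal G]\big).$$
The vector $V_s$ is bounded by $16\beta$ and depends only on $\zeta_{r_{s-1}},\dots,\zeta_{r_s}$. Given $\mathcal G$, the $V_s$ are independent and centered. In particular, $A$ and the $V_s$ are pairwise uncorrelated, and $1/2\le\sum_s\operatorname{Var}V_{sj}\le1$.

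There are at most $n$ indices $s$ for which $(r_{s-1},r_s]$ meets $\{1,\dots,n\}$. For these, let $\omega_s$ be independent and uniform on $\{0,\sqrt2\}$. Put $\omega_s=0$ for the others, where $V_s=0$. Let $\tilde V_s$ be mutually independent, with $\tilde V_s$ distributed as $V_s$. Take the families $\zeta,\omega,\tilde V$ independent, and define
$$W'=A+\sum_s\omega_sV_s,\qquad W''=A+\sum_s\omega_s\tilde V_s.$$

*From $W$ to $W'$.* Condition on $\mathcal G$. Then $A$ is constant, and $W-A$ and $W'-A$ are sums of independent centered vectors bounded by $C\beta$. Their conditional covariances agree, since $E\omega_s^2=1$.

The variables $\operatorname{Var}(V_{sj}\mid\mathcal G)$ are 1-dependent in $s$. By (3), all conditional coordinate variances are at least $1/4$ outside an event of probability $1/n$. Two applications of (F1) give $\rho(W,W')\le C\beta\ell^2$.

*From $W'$ to $W''$.* Condition instead on $\omega$. Both vectors have conditional covariance
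$$\operatorname{Cov}A+\sum_s\omega_s^2\operatorname{Cov}V_s.$$
By (3), its diagonal entries are at least $3/4$ outside probability $1/n$. Outside a further probability $n2^{-3\ell}\le1/n$, every run of nonzero $\omega_s$ has length at most $3\ell$.

Join $s-1$ to $s$ when $\omega_s\ne0$. A connected component $\{s_1,\dots,s_2\}$ contributes
$$\sum_{s_1\le s\le s_2}A_{r_s}+\sqrt2\sum_{s_1<s\le s_2}V_s$$
to $W'$. This vector is centered, is bounded by $C\beta\ell$, and depends only on $\zeta_{r_{s_1}},\dots,\zeta_{r_{s_2}}$. Different components use disjoint sets of the $\zeta_k$, so their contributions are independent. The vector $W''$ is also conditionally an independent sum. Two applications of (F1) give $\rho(W',W'')\le C\beta\ell^3$.

*From $W''$ to $Z$.* Unconditionally, $W''$ is a sum of independent centered vectors bounded by $C\beta$, and $\operatorname{Cov}W''=\operatorname{Cov}W$. One more application of (F1) completes the proof. ∎

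## 4. Comparing two maxima

The coverage event in Theorem 2 is not a rectangle, so it needs a separate theorem. Partition $\{1,\dots,d\}$ into nonempty sets $I,J$ and put
$$\Delta(x)=\max_{j\in I}x_j-\max_{k\in J}x_k.$$

**Proposition 6.** Let $S$ be $\beta$-approximable, with Gaussian analogue $Z$. There is an absolute constant $C$ such that, for $|y|\le\beta\ell^3$,
$$|P(\Delta(S)>y)-P(\Delta(Z)>0)|\le C\big\{P(|\Delta(Z)|\le C\beta\ell^3)+\beta\big\}.$$

The proof uses Slepian–Stein interpolation. As in [GZ, CCKK26], two arguments of a third derivative are measured against the covariance matrix. Here we obtain the required bounds from log-concavity and from the homogeneity of $\Delta$.

*Proof.* The function $\Delta$ is 2-Lipschitz for $|\cdot|_\infty$. By (F3), it therefore suffices to treat a chain sum $W$ of size $\beta$ and all $|y|\le2\beta\ell^3$. Let $\Sigma=\operatorname{Cov}W$, and let $Z\sim N(0,\Sigma)$ be independent of $W$.

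**Step 1: smoothing.** Put $\lambda=\epsilon/(\beta\ell^2)$, where $\epsilon\le1/120$ is an absolute constant chosen at the end. Until then, constants do not depend on $\epsilon$. For $|z|\le3\ell$, define
$$\pi_j(x)=\frac{\exp(\lambda x_j+z1_{j\in I})}{\sum_l\exp(\lambda x_l+z1_{l\in I})},\qquad f_z=\sum_{j\in I}\pi_j,\qquad h_z=f_z(1-f_z)=\sum_{j\in I,\,k\in J}\pi_j\pi_k.$$
With $\varphi(s)=1/(1+e^{-s})$, we have $f_z=\varphi(z+\Lambda)$ and $h_z=\varphi'(z+\Lambda)$. Here $\Lambda(x)=\log\sum_Ie^{\lambda x_j}-\log\sum_Je^{\lambda x_k}$ satisfies $|\Lambda-\lambda\Delta|\le\ell$. Since $\lambda|y|\le\ell$ and $e^{-\ell}\le\beta$,
$$f_{-3\ell}-\beta\le1\{\Delta>y\}\le f_{3\ell}+\beta,\tag{4}$$
$$|Ef_z(Z)-P(\Delta(Z)>0)|\le\mathcal A:=P(|\Delta(Z)|\le5\ell/\lambda)+\beta.\tag{5}$$

Let $W_\tau=\sqrt{1-\tau}\,W+\sqrt\tau Z$. With suprema over $\tau\in[0,1]$ and $|z|\le3\ell$, put
$$\mathcal E=\sup|Ef_z(W_\tau)-Ef_z(Z)|,\qquad\mathcal H=\sup Eh_z(W_\tau).$$
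Choose $z'=z\pm1$ in $[-3\ell,3\ell]$. Since $|(\log\varphi')'|\le1$, we have $h_z\le e|f_{z'}-f_z|$. The difference $f_{z'}-f_z$ has constant sign, so (5) gives
$$\mathcal H\le2e(\mathcal E+\mathcal A).\tag{6}$$

We now fix $z$ and drop it from the notation. We will use the following consequence of Jensen's inequality and of $x\log(1/x)\le\ell x+e^{-\ell}$. If at most $d^k$ positive numbers $x_i$ have sum $x$, then
$$\sum_ix_i\log(1/x_i)\le x\log(d^k/x)\le(k+1)\ell x+\beta.\tag{7}$$

**Step 2: a matrix bound for the third derivative.** Fix $\tau\in(0,1)$ and put $F(x)=Ef(x+\sqrt\tau Z)$ and $\bar h(x)=Eh(x+\sqrt\tau Z)$. For $r\ge0$ and $\kappa=(j,k,l_1,\dots,l_r)\in\mathcal K_r:=I\times J\times\{1,\dots,d\}^r$, define
$$\pi_\kappa=\pi_j\pi_k\pi_{l_1}\cdots\pi_{l_r},\qquad p_\kappa(x)=E\pi_\kappa(x+\sqrt\tau Z).$$
For each $r$ we have $\sum_{\kappa\in\mathcal K_r}p_\kappa=\bar h$.

Each $\pi_j$ is log-concave. By Prékopa's theorem, marginals of log-concave functions are log-concave, so $p_\kappa$ is log-concave. Thus $\nabla^2p_\kappa\preceq\nabla p_\kappa\nabla p_\kappa^\top/p_\kappa$, and
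$$Q_\kappa:=2\nabla p_\kappa\nabla p_\kappa^\top/p_\kappa-\nabla^2p_\kappa\quad\text{satisfies}\quad-Q_\kappa\preceq\nabla^2p_\kappa\preceq Q_\kappa.$$
Define the positive semidefinite matrix
$$Q(x)=\lambda\sum_{r\ge0}(r+1)2^{-r}\sum_{\kappa\in\mathcal K_r}Q_\kappa(x).$$
We claim that, for $|x'|_\infty\le30\beta$ and all $x,u,v,w$,
$$|D^3F(x+x')[u,v,w]|\le|u|_\infty\big(v^\top Q(x)v+w^\top Q(x)w\big).\tag{8}$$

Direct differentiation gives
$$Df[u]=\lambda\sum_{j\in I,\,k\in J}\pi_j\pi_k(u_j-u_k).\tag{9}$$
So the left side of (8) is at most $2\lambda|u|_\infty\sum_{j\in I,k\in J}|v^\top\nabla^2p_{(j,k)}(x+x')w|$.

The $\pi_j$ are unchanged when a constant is added to all coordinates. We may therefore assume $-60\beta\le x'_l\le0$ for all $l$. Then $\delta_l:=1-e^{\lambda x'_l}$ lies in $[0,1/2]$, and
$$(\pi_j\pi_k)(x+x')=e^{\lambda(x'_j+x'_k)}\,\pi_j(x)\pi_k(x)\sum_{r\ge0}(r+1)\Big(\sum_l\delta_l\pi_l(x)\Big)^r.$$
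This expresses $p_{(j,k)}(x+x')$ as a combination of the $p_\kappa(x)$ with $\kappa$ beginning with $(j,k)$. The coefficients do not depend on $x$ and lie in $[0,(r+1)2^{-r}]$.

The series may be differentiated twice term by term, since differentiation costs only factors polynomial in $r$. Now (8) follows from $2|v^\top\nabla^2p_\kappa w|\le v^\top Q_\kappa v+w^\top Q_\kappa w$.

**Step 3: interpolation.** Write $W=\sum_{k=0}^nD_k$, where
$$D_k=U_k-E[U_k\mid\zeta_{k-1}]+E[U_{k+1}\mid\zeta_k].$$
The $D_k$ are martingale differences, are bounded by $3\beta$, and depend only on $(\zeta_{k-1},\zeta_k)$. With $\Sigma_k=\operatorname{Cov}D_k$ we have $\Sigma=\sum_k\Sigma_k$. In particular, $\lambda^2\Sigma_{jj}\le9\lambda^2\beta^2(n+1)\le n$.

Put $a=\sqrt{1-\tau}$. Gaussian integration by parts gives
$$\frac d{d\tau}Ef(W_\tau)=\frac12\operatorname{tr}\big(\Sigma\,E\nabla^2F(aW)\big)-\frac1{2a}\sum_kE[D_k\cdot\nabla F(aW)].$$
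Let $Y_k=D_k+D_{k+1}$. The vector $W-Y_k$ does not involve $\zeta_k$, so $E[D_k\cdot\nabla F(aW-aY_k)]=0$. Hence
$$\frac1aE[D_k\cdot\nabla F(aW)]=\int_0^1E\big[D_k^\top\nabla^2F(aW-saY_k)Y_k\big]\,ds.$$

Let $W^k$ be $W$ with $\zeta_{k-1},\zeta_k,\zeta_{k+1}$ replaced by independent copies. It has the law of $W$, is independent of $(D_k,Y_k)$, and satisfies $|W-sY_k-W^k|_\infty\le30\beta$.

Replace the argument of the Hessian by $aW^k$. The integral becomes $\operatorname{tr}(\Sigma_kE\nabla^2F(aW))$, because $ED_kD_{k+1}^\top=0$. By (8) and independence, the error of this replacement is at most $30\beta\operatorname{tr}((2\Sigma_k+\Sigma_{k+1})EQ(aW))$. Summing over $k$ gives
$$\Big|\frac d{d\tau}Ef(W_\tau)\Big|\le45\beta\,E\operatorname{tr}\big(\Sigma Q(aW)\big).\tag{10}$$

**Step 4: the gradient terms in $Q$.** Write $Z=\Sigma^{1/2}g$ with $g$ standard normal, and put
$$v=\frac{\sqrt\tau\,\Sigma^{1/2}\nabla p_\kappa(x)}{p_\kappa(x)}=\frac{E[g\,\pi_\kappa(x+\sqrt\tau Z)]}{p_\kappa(x)}.$$
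Jensen's inequality and $\pi_\kappa\le1$ give
$$e^{|v|_2^2}\le E[e^{v\cdot g}\pi_\kappa(x+\sqrt\tau Z)]/p_\kappa\le e^{|v|_2^2/2}/p_\kappa.$$
Therefore $\nabla p_\kappa^\top\Sigma\nabla p_\kappa/p_\kappa\le(2/\tau)\,p_\kappa\log(1/p_\kappa)$.

We also have $|\nabla p_\kappa|_1\le2(r+2)\lambda p_\kappa$, so the same quantity is at most $4(r+2)^2np_\kappa$. Sum these two bounds over $\kappa$, using (7) for the first. Since $\sum_r(r+1)2^{-r}=4$, we obtain
$$E\operatorname{tr}(\Sigma Q(aW))\le C\lambda\min\{n,\ell/\tau\}(\mathcal H+\beta)-4\lambda L(\tau),\tag{11}$$
where $L(\tau)=E\operatorname{tr}(\Sigma\nabla^2h(W_\tau))$.

**Step 5: the Hessian term.** We bound the integral of $L$. Put $H(\tau)=Eh(W_\tau)$ and $R(\tau)=E[W_\tau\cdot\nabla h(W_\tau)]$. Since $E[\sqrt\tau Z\cdot\nabla h(W_\tau)]=\tau L(\tau)$,
$$H'=\frac L2-\frac{R-\tau L}{2(1-\tau)},\qquad\text{that is,}\qquad L=R+2(1-\tau)H'.$$
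For $j\in I$ and $k\in J$ we have $\lambda(x_j-x_k)=\log(\pi_j/\pi_k)-z$. Using $\nabla h=(1-2f)\nabla f$, (9) and (7),
$$|x\cdot\nabla h(x)|\le\sum_{j\in I,\,k\in J}\pi_j\pi_k\Big(\log\frac1{\pi_j\pi_k}+3\ell\Big)\le6\ell h(x)+\beta.$$
Thus $|R|\le6\ell\mathcal H+\beta$. Integration by parts gives, for every $s\in[0,1]$,
$$\Big|\int_s^1L(\tau)\,d\tau\Big|\le(6\ell+2)\mathcal H+\beta.\tag{12}$$

**Step 6: conclusion.** Integrate (10) over $[s,1]$. Use (11), (12) and $\int_0^1\min\{n,\ell/\tau\}\,d\tau\le2\ell^2$. This gives
$$\mathcal E\le C\lambda\beta\ell^2(\mathcal H+\beta)=C\epsilon(\mathcal H+\beta).$$
By (6) and $\beta\le\mathcal A$, a sufficiently small absolute $\epsilon$ gives $\mathcal E\le\mathcal A$. Then (4) and (5) yield $|P(\Delta(W)>y)-P(\Delta(Z)>0)|\le3\mathcal A$. ∎

## 5. Proofs of the upper bounds

We may assume $N\ge C_1\log^{10}n$ for a large constant $C_1$, since the bounds are otherwise trivial. In particular, $m>2B$.

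The weights vanish for $i\notin\{1,\dots,n\}$ and for $|i-nu|\ge N$, and they sum to $\sqrt N$. As sequences on $\mathbb Z$ they satisfy
$$|a_i|\le CN^{-1/2},\qquad|a_{i+1}-a_i|\le CN^{-3/2},\qquad\sum_i|a_{i+1}-2a_i+a_{i-1}|\le CN^{-3/2}.\tag{13}$$
It follows that $c\le|a(u)|_2\le C$. Each $a_i$ is $Cn$-Lipschitz in $u$ on each of the three intervals that define $K_u$.

Put $\psi_0=1$ and
$$S_r(u,t)=\sum_ia_i(u)\psi_r(i)\varepsilon_i(t),\qquad0\le r\le B.$$

### 5.1 Discretization

Let $\mathcal T\subset\mathcal U\times[0,1]$ be a grid of mesh $n^{-c_1}$, formed separately over each of those intervals. By the triangle inequality, (A1) and (A5),
$$E\big(\sup|S_r|-\max_{\mathcal T}|S_r|\big)\le C(n^{1-\gamma c_1}+n^{2-c_1})\le Cn^{-2}\tag{14}$$
for a sufficiently large constant $c_1$.

Let $(Y_i(t))$ be the Gaussian analogue of $(\varepsilon_i(t))$. Interpolation between $L^1$ and $L^4$ gives
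$$\|Y_i(t)-Y_i(t')\|_2=\|\varepsilon_i(t)-\varepsilon_i(t')\|_2\le C|t-t'|^{\gamma/3}.$$
By Dudley's entropy bound, $Y_i$ has a version satisfying (A5) with exponent $\gamma/4$. After increasing $c_1$, (14) therefore also holds for $Z=\sum_ia_iY_i$.

All discretization errors are thus at most $1/n$ outside an event of probability $C/n$. The vectors below have dimension at most $n^C$, so $\ell\asymp\log n$.

### 5.2 The modulated fields are nearly independent copies

**Lemma 7.** There are centered fields $M_0,\dots,M_B$ with
$$\sup_{u,t}\|S_r(u,t)-M_r(u,t)\|_2\le C\ell N^{-1/2}.$$
Their joint Gaussian analogue consists of i.i.d. fields $Z_0^\circ,\dots,Z_B^\circ$ with variances in $[c,C]$.

*Proof.* Extend $G$ constantly in $u$ beyond each end of $[0,1]$. Let $P_j=E[\cdot\mid\mathcal F_j]-E[\cdot\mid\mathcal F_{j-1}]$, and put
$$e_{j,k}(v,t)=P_jG(v,t,\mathcal F_{j+k}),\qquad d_j(v,t)=\sum_{k\ge0}e_{j,k}(v,t).$$
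By (A2) and (A3),
$$\|e_{j,k}(v,t)\|_2\le C\chi^k,\qquad\|e_{j,k}(v,t)-e_{j,k}(v',t)\|_2\le C\min\{\chi^k,|v-v'|\}.$$
Terms with different $j$ are orthogonal. The covariance $\Gamma(v;t,t')=Ed_j(v,t)d_j(v,t')$ does not depend on $j$. Expanding the autocovariances in (A4) in these projections gives $\Gamma(v;t,t)=\sigma^2(v,t)$.

Write $\bar j=m\lceil j/m\rceil$ and define
$$M_r(u,t)=\sum_{j\in\mathbb Z}a_{\bar j}(u)\psi_r(j)\,d_j(\bar j/n,t).$$
Let $c_j=a_j(u)\psi_r(j)$ and $\bar c_j=a_{\bar j}(u)\psi_r(j)$. By (13), $|\bar c|_2\le C$ and $|c_{\cdot+k}-\bar c|_2\le C(k/m+m/N)$. Since $S_r=\sum_{k\ge0}\sum_jc_{j+k}e_{j,k}((j+k)/n,t)$, orthogonality gives
$$\|S_r-M_r\|_2\le C\sum_{k\ge0}\Big[\chi^k\Big(\frac km+\frac mN\Big)+\min\Big\{\chi^k,\frac{k+m}n\Big\}\Big]\le\frac{C\ell}{\sqrt N}.$$

Over any $m$ consecutive integers, $\sum_j\psi_r(j)\psi_{r'}(j)=m1\{r=r'\}$ for $0\le r,r'\le B$. Hence
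$$\operatorname{Cov}\big(M_r(u,t),M_{r'}(u',t')\big)=1\{r=r'\}\,m\sum_{s\in\mathbb Z}a_{sm}(u)a_{sm}(u')\Gamma(sm/n;t,t').\tag{15}$$
So the Gaussian analogues are i.i.d. By (13), $(m\sum_sa_{sm}(u)^2)^{1/2}=|a(u)|_2+O(m/N)$. The variance bounds follow from (A2) and (A4). ∎

### 5.3 Proof of Theorem 1(a) and (b)

By Lemma 7, the variances of $S_0$ are bounded below. Theorem 3(a) therefore bounds the Kolmogorov distance between $\max_{\mathcal T}|S_0|$ and $\max_{\mathcal T}|Z|$ by $C\ell^5N^{-1/2}$. Also $|T-\sup|S_0||\le\mathfrak b$. Part (a) follows from (14) and (F2).

For (b), the Gaussian vector of [DW] has the law of $Z$ on their grid, multiplied by a constant $1+O(1/N)$. Their assumption on $\partial_tG$ bounds the dependence coefficients of $\varepsilon_i(t)-\varepsilon_i(t')$ by $C|t-t'|\chi^k$. So (2) gives
$$\|Z(u,t)-Z(u',t')\|_2\le C(|u-u'|/b+|t-t'|).$$
Compare each point of $\mathcal T$ with a nearest point of their grid. A union bound and (14) show that their Gaussian maximum differs from $\sup|Z|$ by at most $C\sqrt\ell\,(1/N+1/p)$, outside probability $C/n$. Now apply (F2). ∎

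### 5.4 Proof of Theorem 2

We first show that modulation removes the mean. Put $v_i=a_i(u)\mu(i/n,t)$, with $v_i=0$ where $a_i(u)=0$. By (13) and (A6), $\sum_i|v_i-2v_{i-1}+v_{i-2}|\le CN^{-3/2}$.

For $1\le r\le B$, let $z$ be the point on the unit circle with argument $2\pi r/m$. Then $|1-z|\ge4/m$ and
$$(1-z)^2\sum_iv_iz^i=\sum_i(v_i-2v_{i-1}+v_{i-2})z^i.$$
Hence $|\sum_iv_i\psi_r(i)|\le Cm^2N^{-3/2}\le CN^{-1/2}$. Write $T_0=T$. By (14), outside probability $C/n$,
$$\big|T_r-\max_{\mathcal T}|S_r|\big|\le\mathfrak b+CN^{-1/2},\qquad0\le r\le B.\tag{16}$$

Fix a nonempty set $A\subset\{1,\dots,B\}$. Let $S$ have coordinates $\pm S_r(u,t)$ for $r\in\{0\}\cup A$ and $(u,t)\in\mathcal T$, and let $Z_S$ be its Gaussian analogue. Let $I$ consist of the coordinates with $r=0$, and let $J$ consist of the rest. By Lemma 4, $S$ is $\beta$-approximable with
$$\beta=C(\ell^2N^{-1/2}+\ell^{-3}\mathfrak b).$$
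By (16), $T_0-\max_{r\in A}T_r$ is within $\beta\ell^3$ of $\Delta(S)$, outside probability $C/n$.

Put $T_r^\circ=\max_{\mathcal T}|Z_r^\circ|$ and $\Delta^\circ=T_0^\circ-\max_{r\in A}T_r^\circ$. The $T_r^\circ$ are i.i.d. By (F2) and symmetry,
$$P(|\Delta^\circ|\le s)\le Cs\sqrt\ell,\qquad P(\Delta^\circ>0)=\frac1{|A|+1}.$$
Lemma 7 and (F3) couple $\Delta(Z_S)$ and $\Delta^\circ$ within $C\ell^{3/2}N^{-1/2}$, outside probability $1/n$. Proposition 6, applied with $y=\pm\beta\ell^3$, now yields
$$\Big|P\big(T_0>\max_{r\in A}T_r\big)-P\big(T_0^\circ>\max_{r\in A}T_r^\circ\big)\Big|\le C\beta\ell^{7/2}.\tag{17}$$

Coverage fails exactly when at least $k$ of the events $\{T_0>T_r\}$ occur. By inclusion–exclusion, the indicator of failure is a linear combination of the indicators of $\{T_0>\max_{r\in A}T_r\}$. The coefficients depend only on $k$ and $|A|$. For the i.i.d. continuous variables $T_r^\circ$, the corresponding failure probability is exactly $1-k/(B+1)$. Thus (17) proves the coverage bound.

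For the last assertion, apply Theorem 3(a) to each $S_r$. Together with (16), Lemma 7, (F2) and (F3), this shows that each $T_r$, including $T_0$, is within $o(1)$ of $T_0^\circ$ in Kolmogorov distance.

Gaussian concentration gives $T_0^\circ=ET_0^\circ+O_P(1)$. Hence $T_{(k)}=ET_0^\circ+O_P(1)$ and $q_n=ET_0^\circ+O(1)$. By (15), values of $Z_0^\circ$ at points $u$ spaced at least $2b$ apart are independent. Therefore $ET_0^\circ\ge c\sqrt{\log(1/b)}\to\infty$, and $T_{(k)}/q_n\to1$ in probability. ∎

## 6. Proof of the lower bound, Theorem 1(c)

Let $\epsilon\in(0,1)$ be a small constant. Let $g_i$ be standard normal. Let $\xi_i$ equal $\pm1$ with probability $\epsilon/(2N)$ each, and zero otherwise. Take all these variables independent and set
$$\mu=0,\qquad\varepsilon_i(t)=g_i+(2t-1)\xi_i.$$
All conditions on the errors hold with absolute constants.

Write $S^g(u)=\sum_ia_i(u)g_i$, and use the same notation for other sequences. With an independent copy $g'$ of $g$,
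$$T=\sup_u\big(|S^g|+|S^\xi|\big),\qquad \sup|Z|\overset d=T':=\sup_u\big(|S^g|+\sqrt{\epsilon/N}\,|S^{g'}|\big).$$
Let $M=\sup_u|S^g|$. Evaluating the second expression at a maximizer of $|S^g|$ gives
$$ET'\ge EM+c\sqrt{\epsilon/N}.\tag{18}$$

To bound $ET$, cover $\mathcal U$ by the nonempty sets $I_j=\mathcal U\cap[jb,(j+1)b]$. There are at most $n$ of them. Each involves at most $4N$ observations, and distinct sets whose indices are congruent modulo 3 involve disjoint observations. Put
$$M_j=\sup_{I_j}|S^g|,\qquad R_j=\sup_{I_j}|S^\xi|,\qquad\delta=1/\log n.$$

Adding $2\delta/\sqrt N$ to each $g_i$ involved in $I_j$ raises $S^g$ by $2\delta$ on $I_j$. This shift has Euclidean norm at most $4\delta$. Under the shifted law, the likelihood ratio therefore exceeds 2 with probability at most $e^{-c/\delta^2}$. Treating both signs gives, for every $y$,
$$P(M_j\ge y-\delta)\le4P(M_j>y)+2e^{-c/\delta^2}.$$
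Apply this conditionally, with $y$ the largest of the other $M_{j'}$ in the residue class of $j$. Each class has at most one strict maximum, so
$$\sum_jP(M_j\ge M-\delta)\le12+o(1).\tag{19}$$

The variable $R_j$ is independent of $g$. It is at most $CN^{-1/2}$ times a binomial variable with mean at most $4\epsilon$. Thus $ER_j\le C\epsilon N^{-1/2}$. Since $\delta\sqrt N\ge\log^4n$, the exponential tail of the binomial distribution also gives $\sum_jE[R_j1\{R_j>\delta\}]=O(1/n)$.

From $T\le\max_j(M_j+R_j)$ we get
$$T-M\le\sum_jR_j1\{M_j\ge M-\delta\}+\sum_jR_j1\{R_j>\delta\}.$$
By (19), $ET\le EM+C\epsilon N^{-1/2}+O(1/n)$. Compare this with (18) and fix $\epsilon$ small. For large $n$ we obtain $ET'-ET\ge cN^{-1/2}$.

Finally, (14) for $Z$ and a union bound give $E(T'-x_0)_+\le C/n$ for $x_0=C\sqrt{\log n}$. Therefore
$$cN^{-1/2}\le ET'-ET\le x_0\sup_x|P(T\le x)-P(T'\le x)|+C/n,$$
which proves the claim. ∎
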